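# The Anomalous Magnetic Moment in General Heterotic Vacua

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

In any 4d heterotic vacuum, the one-loop anomalous magnetic moment of a massive spin 1/2 state without spacetime oscillators is obtained from the integrand of its mass shift, by inserting the mean charge and the mean helicity circulating in the loop. For superspin zero the integrand vanishes point by point in moduli space in every supersymmetric vacuum. In the light-cone gauge this holds at every genus, and for the electric dipole moment too. For a Scherk–Schwarz compactification we sum over the spin structures, show that the modular integral converges, and evaluate it up to exponentially small terms. The result is nonzero and starts linearly in the gravitino mass.

---

**1.** Magnetic moments of string states are well understood at tree level [1], but little is known about their loop corrections. Unbroken supersymmetry forces $g=2$ on a fermion in a multiplet of superspin zero [2,3], and the supersymmetry Ward identities hold for integrated string amplitudes [4]. These arguments do not determine the modular integrand, and they do not apply when supersymmetry is broken. The estimates of $g-2$ in brane models use field theory or dispersion relations [5], while recent torus computations for massive states concern two-point functions [6].

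The closest work is that of Pasquinucci and Roland [7,8]. They computed the torus integrand of the Anomalous Magnetic Moment (AMM) for one "electron" in one free-fermion model, and showed that it vanishes when the model is supersymmetric. In the non-supersymmetric case they left open both the sum over spin structures and the modular integral.

In this letter we go further in three directions. We first express the one-loop AMM through the two-point integrand, for an arbitrary internal conformal field theory and at any mass level. We then prove the pointwise vanishing for all supersymmetric vacua, and extend it to all genera in the light-cone gauge. Finally we compute the AMM in a tachyon-free vacuum with broken supersymmetry. For an electron of mass $M$ and a light gravitino we find $(g-2)/2\simeq\alpha\, m_{3/2}/2M$, together with all power corrections in $m_{3/2}$.

**2.** We set $\alpha'=2$, use the metric $(-+++)$, and let $d^2z$ denote the area element. A vacuum consists of the free fields $X^\mu,\psi^\mu$, the ghosts, and an internal theory with $(c,\bar c)=(9,22)$. The right-moving supercurrent is $G=i\psi\cdot\partial X+G_{\rm int}$.

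The photon is associated with a left-moving current $\bar J$ of unit norm:

$$
{\cal V}_\gamma=\frac e\pi\int d^2z\,\bar J\,\big(i\epsilon\cdot\partial X+k\cdot\psi\,\epsilon\cdot\psi\big)e^{ik\cdot X},\qquad k^2=\epsilon\cdot k=0 .\tag{1}
$$

By an electron we mean any state of mass $M>0$ with vertex operator

$$
{\cal V}=c\bar c\,e^{-\phi/2}\big(u^\alpha S_\alpha\Sigma_-+u_{\dot\alpha}S^{\dot\alpha}\Sigma_+\big)e^{ip\cdot X}.\tag{2}
$$

Here $S_\alpha,S^{\dot\alpha}$ are the spacetime spin fields. The $\Sigma_\pm$ are internal Ramond superprimaries of weights $(\frac38+\frac12M^2,\,1+\frac12M^2)$, exchanged by the zero mode of $G_{\rm int}$. We take them to be primaries of $\bar J$ with charge $Q$. Writing $\hat v=v_\mu\gamma^\mu$, BRST invariance gives $\hat pu=iMu$.

The outgoing electron has momentum $p'=p+k$ and spinor $\bar u'$, so that $k\cdot p=0$. With ${\mathbb F}=\frac12\hat k\hat\epsilon$, the Dirac equation implies

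$$
\bar u'\hat ku=0,\qquad \tfrac12\bar u'\{{\mathbb F},\hat p\}u=iM\,\bar u'{\mathbb F}u,\qquad \bar u'(\epsilon\cdot p+{\mathbb F})u=iM\,\bar u'\hat\epsilon u .\tag{3}
$$

There are four independent Lorentz structures: $\hat\epsilon$, ${\mathbb F}$, and their products with $\gamma_5$. We normalize amplitudes as corrections to $p^2+M^2$. The two-point function is then $\delta M^2\,\bar uu$, and the three-point function is

$$
-2e\,\bar u'\big[F_1(\epsilon\cdot p+{\mathbb F})+F_2\,{\mathbb F}\big]u+(\gamma_5\ {\rm terms}).\tag{4}
$$

At tree level $F_1=Q$ and $F_2=0$. As in ref. [7], the AMM is the coefficient $F_2=Q(g-2)/2$ in the on-shell amplitude. We shall not need the renormalizations contained in $F_1$.

The factor $e/\pi$ in (1) follows from factorization. In an amplitude with generic momenta, the region where the photon approaches an electron gives

$$
\frac e\pi\int d^2z\,|z|^{2k\cdot p-2}\,Q(\epsilon\cdot p+{\mathbb F})\simeq\frac{2eQ(\epsilon\cdot p+{\mathbb F})}{(p+k)^2+M^2},
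$$

which is minus the tree vertex times a propagator, as required.

**3.** We place the electrons at $\nu=x'+x\tau$ and at $0$ on the torus, with $x,x'$ real and $\tau=\tau_1+i\tau_2$. The picture changing operator is kept at an arbitrary point $w$. By superghost number conservation only its term $e^\phi G$ contributes.

Let $s$ be the spin structure of $\psi^\mu$ and $\theta_s$ the corresponding Jacobi function, in the convention $\theta_3(\nu)=\sum_nq^{n^2/2}e^{2\pi in\nu}$, $q=e^{2\pi i\tau}$. We define

$$
f(z)=\frac{\theta_1'(z)}{\theta_1(z)}+2\pi i\,\frac{{\rm Im}\,z}{\tau_2},\qquad \omega(z)=f(z-\nu)-f(z),\qquad h_s=\frac x2+\frac1{2\pi i}\frac{\theta_s'(\nu/2)}{\theta_s(\nu/2)} .\tag{5}
$$

Let ${\cal M}_s[O]$ be the two-point integrand with a left-moving internal operator $O$ inserted, so that

$$
\delta M^2=\int d^2\tau\,d^2\nu\,\sum_s{\cal M}_s[1].
$$

All sums over sectors of the internal theory are included in ${\cal M}_s$.

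Consider first ${\cal M}_s[\bar J(\bar z)]$. By Lorentz covariance, the correlators containing $G_{\rm int}(w)$ and $v\cdot\psi(w)$ have the respective forms

$$
\bar u'(A+A'\gamma_5)u,\qquad \bar u'(B+B'\gamma_5)\hat vu .\tag{6}
$$

The coefficients include the ghosts and the correlator of the plane waves. Since $i\partial X^\mu(w)$ contracts to $p^\mu\omega(w)$, and the $\gamma_5$ terms vanish for $p'=p$,

$$
{\cal M}_s[\bar J]=A+iMB\,\omega(w).\tag{7}
$$

This is an elliptic function of $w$. It has no poles at the electrons, because they are annihilated by the zero mode of $G$. The only other possible singularity is the simple pole of the superghost factor $1/\theta_s(w-\nu/2)$ [9]. An elliptic function cannot have a single simple pole, so (7) is independent of $w$.

We now insert the right-moving part of the photon vertex. As $k^2=k\cdot p=0$, the plane-wave correlator is unchanged. The bosonic contractions are

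$$
i\epsilon\cdot\partial X(z)\to\epsilon\cdot p\;\omega(z),\qquad i\partial X^\mu(w)\to v^\mu=p^\mu\omega(w)+k^\mu\big[f(w-z)-f(w)\big],\tag{8}
$$

together with the mutual contraction $-\epsilon^\mu f'(z-w)$.

For the fermion bilinear, bosonize two of the $\psi^\mu$ as $e^{\pm iH}$. The correlator of $\prod_ie^{ia_iH}(z_i)$ is proportional to $\theta_s(\sum a_iz_i)\prod_{i<j}\theta_1(z_i-z_j)^{a_ia_j}$ [10]. Inserting $i\partial H(z)$ into $\langle e^{\pm iH/2}(\nu)\,e^{\mp iH/2}(0)\rangle$ therefore multiplies it by $\pm\frac12(\omega(z)+4\pi ih_s)$. It follows that $k\cdot\psi\,\epsilon\cdot\psi(z)$ acts on (6) by

$$
1\to(\omega(z)+4\pi ih_s)\,{\mathbb F},\qquad \hat v\to(\omega(z)+4\pi ih_s)\,\tfrac12\{{\mathbb F},\hat v\}+C\,[{\mathbb F},\hat v].\tag{9}
$$

Indeed, for given chiralities the first correlator contains one invariant tensor and the second contains two. The anticommutator is isolated by taking $v$ orthogonal to the plane of the bilinear, and then the same computation applies. The function $C$ is not needed: for the vector $v$ of (8) the commutator is $(\epsilon\cdot v)\hat k$, which drops out by (3).

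Terms containing $\gamma_5$ keep it when reduced by the Dirac equation, so they do not affect $F_2$. Using (3) and (7), the other terms add up to

$$
{\cal M}_s[\bar J(\bar z)]\;\bar u'\Big[\omega(z)(\epsilon\cdot p+{\mathbb F})+4\pi ih_s\,{\mathbb F}\Big]u-Bf'(z-w)\,\bar u'\hat\epsilon u .\tag{10}
$$

Only the term with $h_s$ contributes to $F_2$, and it depends on the photon position only through $\bar J$. Integrating over $z$ and comparing with (4), we obtain *for every vacuum and every electron (2)*

$$
\boxed{\;F_2=-4\pi\int d^2\tau\,d^2\nu\;\tau_2\sum_sh_s\,{\cal M}_s[{\cal Q}],\qquad {\cal Q}=\frac i{2\pi\tau_2}\int d^2z\,\bar J(\bar z).\;}\tag{11}
$$

The equality holds at fixed $\tau$, $\nu$ and $s$, and the integrand does not depend on $w$.

The two insertions have a simple meaning. The electrons divide the loop into arcs of relative lengths $1-x$ and $x$, which carry charges $Q_0$ and $Q_0+Q$. In this sector the poles and the period of $\bar J$ fix it to be $Q\bar\omega-2\pi i(Q_0+xQ)$. Since $\omega$ has zero average, ${\cal Q}=Q_0+xQ$ is the mean charge in the loop. Likewise, in the $n$-th term of $\theta_s(\nu/2)$ the $\psi^\mu$ carry helicities $n$ and $n+\frac12$ on the two arcs, and $h_s$ inserts their mean $n+x/2$.

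Charge and helicity insertions of this kind are familiar from gauge threshold corrections [11]. In the model of ref. [7], $-4\pi ih_s$ is the first bracket of the function called ${\cal I}_{\rm AMM}$ there. Eq. (11) also applies to electrons in multiplets of superspin 1/2, where it computes the parameter left free by the sum rules [3].

**4.** Suppose now that the vacuum is supersymmetric. The internal theory then has an $N=2$ algebra, with R-current $i\sqrt3\,\partial H'$ and $G_{\rm int}=G^++G^-$. The spacetime supercurrent is $e^{-\phi/2}S_\alpha e^{i\sqrt3H'/2}$ [12]. We bosonize the longitudinal and transverse $\psi^\mu$ by $H_0$ and $H$, and introduce

$$
\chi=\phi-iH_0,\qquad \Psi=e^{i(H+\sqrt3H')/2}.\tag{12}
$$

The field $\chi$ has no contraction with itself, and $\Psi$ is a free fermion. If an operator is a primary of $i\partial H$ and of the R-current, with charges $h$ and $r$, its product with $\Psi(y)$ behaves as $y^{(h+r)/2}$.

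Let $\Sigma_\pm$ be primaries of the R-current with charges $\pm\frac12$, as is the case for the electron of ref. [7]. Such a state has superspin zero. We show that

$$
\sum_sh_s\,{\cal M}_s[\bar J(\bar z)]=0\qquad\hbox{for all }\tau,\nu,z .\tag{13}
$$

By continuity it is enough to consider generic moduli. We put $w$ at a zero of $\omega$, so that (7) reduces to $A$. This is half the sum of the two correlators $A\pm A'$ with spin fields of equal chirality. By (9) at $z=w$, multiplying them by $4\pi ih_s$ amounts to inserting a fermion bilinear at $w$. Choosing highest-weight spin fields, the left-handed contribution to (13) is therefore proportional to

$$
\sum_s\Big\langle\bar J(\bar z)\;\,e^{-\chi/2+iH/2}\Sigma_-(\nu)\;\,e^{\chi-iH}G^+(w)\;\,e^{-\chi/2+iH/2}\Sigma_+^\dagger(0)\Big\rangle_s .\tag{14}
$$

R-charge conservation has removed $G^-$. Every operator in (14) has $h+r=0$, and is thus regular with respect to both $\Psi$ and $\Psi^\dagger$.

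Insert in (14) the spacetime supercurrent $e^{-\chi/2}\Psi(y)$ and its inverse $e^{\chi/2}\Psi^\dagger(y')$. The sum over spin structures makes the result periodic in $y$ [10]. Contour arguments of this type [13] are normally obstructed by the spurious poles of the superghosts [9,10]. Here $\phi$ and $H_0$ occur only through $\chi$, so the theta function of $H_0$ cancels that of the superghosts and there is no spurious pole.

We are left with an elliptic function of $y$ whose only possible singularity is a simple pole at $y'$, with residue (14). Hence (14) vanishes. Reversing the signs of $H$ and $H'$ treats the other chirality and proves (13).

**5.** To reach higher genus and arbitrary states we use the light-cone rules [14]. A diagram with one incoming and one outgoing string is a Riemann surface with a differential $d\rho$. This has poles at the two punctures and, generically, simple zeros $w_a$ at the interaction points. Up to a measure independent of the states, the integrand is the correlator of the transverse and internal fields, with their world-sheet supercurrent inserted at each $w_a$, summed over spin structures.

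We give the photon $k^+=0$ and a polarization whose only component is $\epsilon^-$. The diagram is then unchanged, and the photon vertex is proportional to $\bar J\,\rho'\,e^{ik_\perp\cdot X}$. For spin 1/2, the two helicity-flip amplitudes in this frame are proportional to $(k^1\mp ik^2)(F_2\mp iF_3)$, where $F_3$ is the electric dipole form factor [15].

Let $D$ be the integrand at fixed moduli, with any number of such photons at fixed positions, viewed as an operator on one-string states. The GSO projection makes $\Psi$ periodic on each string. Its zero modes obey $\{\Psi_0,\Psi_0^\dagger\}=1$, and $\sqrt{p^+}\,\Psi_0$ is the kinematical supercharge that raises the helicity by $\frac12$. In ten dimensions it is well known that such supercharges preserve the string vertex [14]. We check this for a general internal theory.

Cut the diagram into cylinders and three-string vertices. On each cylinder the sum over spin structures supplies the GSO projector, and $\Psi_0$ commutes with the propagator and with the photon vertices.

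At a vertex, the four terms of the world-sheet supercurrent contain $e^{\pm iH}$ or $G^\pm$, and so have $h+r=\pm1$. Thus $\Psi(y)$ behaves as $(y-w_a)^{-1/2}$ times a power series. Since $\rho'$ has a simple zero at $w_a$, the differential $\sqrt{\rho'(y)}\,\Psi(y)\,dy$ is regular and single-valued there. Its integral around a string is the supercharge of that string, so the total supercharge passes through the vertex.

The same holds for $\Psi^\dagger$. No integration over moduli has been used, and therefore

$$
[\Psi_0,D]=[\Psi_0^\dagger,D]=0 .\tag{15}
$$

Let $|{+}\rangle$ be the state of highest helicity in a massive $N=1$ multiplet, and $|{-}\rangle$ the state of lowest helicity in the same or another one. Then $\langle+|\Psi_0^\dagger=0$ and $\Psi_0^\dagger|{-}\rangle=0$, so

$$
\langle+|D|-\rangle=\langle+|\Psi_0\Psi_0^\dagger D|-\rangle=\langle+|\Psi_0D\,\Psi_0^\dagger|-\rangle=0 .\tag{16}
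$$

In the same way $\langle-|D|+\rangle=0$. Within a multiplet of superspin $j$, these are the amplitudes that flip the helicity by $2j+1$.

Taking $j=0$, we conclude that *in every supersymmetric vacuum, at every genus and for every massive multiplet of superspin zero, the light-cone integrands of $F_2$ and $F_3$ vanish pointwise*. The states may contain any oscillators and need not be stable. The statement concerns surfaces with distinct interaction points. We do not discuss the contact terms at their collisions or the regularization of degenerate surfaces.

**6.** We now apply (11) with broken supersymmetry. Compactify on a Narain lattice $\Gamma^{21,5}$ and a circle of radius $R$, and divide by $(-1)^F$ times the shift by $\pi R$ [16]. Then $m_{3/2}=1/R$, and there are no tachyons at large $R$.

We write $\ell\circ\ell'=\ell_L\cdot\ell'_L-\ell_R\cdot\ell'_R$ for the lattice product. The electron is a right-moving Ramond ground state with momentum $1/R$ on the circle and a lattice vector $P$ obeying $P\circ P=2$. Its mass is given by

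$$
M^2=\mu^2+m_{3/2}^2,\qquad \mu=|P_R| .
$$

We let $\alpha=e^2/2\pi$, the fine structure constant of a charge $Q=\sqrt2$.

To avoid massless charged particles we take $\Gamma^{21,5}=\Gamma^{20,4}\oplus\Gamma^{1,1}$, where the second factor is a circle of radius $L\ne\sqrt2$. A vector $(a,b)\in\Gamma^{1,1}$ has norm $-2ab$ and right-moving part $a/L+bL/2$. Choose $\lambda\in\Gamma^{20,4}$ of norm 4, and choose the right-moving 4-plane generically among those orthogonal to $\lambda$. The only purely left-moving vectors of $\Gamma^{20,4}$ are then the multiples of $\lambda$. We take $P=(\lambda;1,1)$ and $\bar J$ along $\lambda$, so that

$$
\mu=\frac1L+\frac L2,\qquad Q=2,\qquad {\cal Q}=\tfrac12\lambda\circ\ell+2x ,
$$

where $\ell$ is the lattice vector in the loop.

The ingredients of ${\cal M}_s$ are free-field correlators. The vacuum energy density is $-(128\pi^4)^{-1}\int d^2\tau\,\tau_2^{-3}\,{\rm Str}\,q^{L_0}\bar q^{\bar L_0}$, and each normalized vertex operator comes with $(e/\pi)\int d^2z$. With $E=\theta_1(\nu)/\theta_1'(0)$, the right-moving oscillators, spin fields and ghosts give [10]

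$$
\frac{\theta_s(\nu/2)^4}{\eta^{12}E}\;\big\langle i{\cal P}\cdot\partial X(w)\big\rangle ,
$$

where ${\cal P}$ is the null ten-dimensional right-moving momentum. The coefficient is fixed by the term $i{\cal P}\cdot\partial X/\nu$ in the product of the two vertices, which is the universal tree-level coupling to gravity.

A world-sheet that winds by $\pi Rn$ and $\pi Rm$ along the cycles $1$ and $\tau$ has weight

$$
W_{mn}=\frac R{\sqrt{8\tau_2}}\exp\Big[-\frac{\pi R^2|m-n\tau|^2}{8\tau_2}+i\pi(nx'+mx)\Big].
$$

In this sector $\langle i{\cal P}\cdot\partial X\rangle=2\pi i\,\Pi$, with

$$
\Pi=P_R\cdot(\ell_R+xP_R)+\frac{m-n\bar\tau}{4i\tau_2}.
$$

The duplication formulae perform the GSO sum of $\pm\frac12\theta_s(\nu/2)^4$, the sign of the odd spin structure being fixed by periodicity in $\nu$. For $(m,n)\equiv(0,0),(1,0),(0,1),(1,1)$ mod 2 the sum is, respectively,

$$
\Theta_{mn}(\nu)=0,\quad \theta_2(0)^3\theta_2(\nu),\quad \theta_4(0)^3\theta_4(\nu),\quad -\theta_3(0)^3\theta_3(\nu).
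$$

On $\theta_s(\nu/2)^4$, multiplication by $4\pi ih_s$ acts as $\partial_\nu+2\pi ix$, which does not depend on $s$. The sum over spin structures in (11) can therefore be done as well. With $q_1=e^{2\pi i\nu}$ and ${\cal F}$ the fundamental domain,

$$
F_2=\frac\alpha{32\pi^4}\int_{\cal F}\frac{d^2\tau}{\tau_2}\int d^2\nu\sum_{m,n}W_{mn}\,\frac{\Theta_{mn}'+2\pi ix\,\Theta_{mn}}{\eta^{12}E\;\bar\eta^{24}\bar E^2}\sum_\ell{\cal Q}\,\Pi\;e^{-2\pi\tau_2(\ell_R+xP_R)^2}\,\bar q^{\,\ell\circ\ell/2}\,\bar q_1^{\,P\circ\ell}.\tag{17}
$$

As usual, at large $\tau_2$ the integrals over $\tau_1$ and ${\rm Re}\,\nu$ are done first.

We next show that (17) converges at large $R$, with the other moduli fixed, and isolate its dominant part. Below, $c$ denotes positive constants.

At $\nu\to0$ the mass shift suffers from the tadpoles of the massless scalars, but the AMM does not. The ratio $(\Theta'+2\pi ix\Theta)/E$ is bounded, because $\Theta$ is even. The sum over $\Gamma^{20,4}$, which contains ${\cal Q}$, factors out and is odd in $\nu$. The integrand is thus $O(1/|\nu|)$, which is integrable.

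Apart from $W_{mn}$, the integrand grows at most exponentially in $\tau_2$, at a rate independent of $R$. Hence the terms with $n\neq0$ contribute $O(e^{-cR^2})$, and so does any bounded range of $\tau_2$. There remain the terms with $n=0$ and $m$ odd. The symmetry $\nu\to-\nu$ allows us to restrict to $0\le x\le\frac12$ and double the result.

Put $q_2=q/q_1$. Apart from the Gaussian and polynomial factors, each lattice term in (17) is

$$
\bar q_1^{\,(\ell+P)\circ(\ell+P)/2-1}\;\bar q_2^{\,\ell\circ\ell/2-1}
$$

times a power series in $q_i,\bar q_i$ that converges for $|q_i|<1$. The integrals over the phases select the monomials $|q_1|^{2N_1}|q_2|^{2N_2}$ with $N_i\geq0$. These decay as $e^{-2\pi\tau_2\Delta}$, where

$$
\Delta=(\ell_R+xP_R)^2+2xN_1+2(1-x)N_2,\qquad (\ell+P)\circ(\ell+P)\le2N_1+2,\quad \ell\circ\ell\le2N_2+2 .\tag{18}
$$

We claim that $\Delta>0$ unless $\ell=0$ and $N_2=0$. Indeed, $\Delta=0$ requires $N_2=0$, $\ell_R=-xP_R$ and $xN_1=0$. If $x=0$, then $\ell$ is purely left-moving with norm at most 2, and our lattice has no such vector except zero. If $x>0$, both $\ell$ and $\ell+P$ have the form $(\kappa\lambda;a,b)$ with $4\kappa^2-2ab\le2$. One of them has $\kappa\ne0$, hence $ab\ge1$, and its right-moving part has length at least $\mu$. This is impossible, since the two lengths are $x\mu$ and $(1-x)\mu$.

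Only finitely many $\ell$ allow $\Delta<1$, and $\Delta$ is nondecreasing in $N_1$, so the gap is uniform. The gapped terms therefore sum to $O(e^{-c\tau_2})$. For ${\rm Im}\,\nu\geq1$ this follows from the convergence of the double series. For ${\rm Im}\,\nu<1$ we expand in $q_2$ only: the coefficients are integrable at $\nu=0$, and every surviving gapped term has $N_2\geq1$ or $|\ell_R|\geq c$. Integrated against $W_{m0}$, all these terms give $O(e^{-cR})$.

For $\ell=0$ and $N_2=0$ we need the term of order $q^0\bar q^0$ in the ratio appearing in (17). From $\eta^{-24}=q^{-1}+24+\dots$ and $\pi E=\sin\pi\nu\,(1+4q\sin^2\pi\nu+\dots)$, it is

$$
128\pi^4\Big[1-2x\,\frac{1+q_1}{1-q_1}\Big]\Big[1+\frac{12\,\bar q_1}{(1-\bar q_1)^2}\Big].
$$

We integrate over ${\rm Re}\,\nu$ and extend the range of $\tau_2$ down to zero, at a cost $O(e^{-cR^2})$. Up to $O(e^{-cR})$ this gives

$$
\frac{g-2}2=8\alpha\sum_{m\ {\rm odd}}\int_0^{1/2}\!dx\,x\int_0^\infty\! d\tau_2\,W_{m0}\Big(\mu^2x+\frac m{4i\tau_2}\Big)e^{-2\pi\tau_2\mu^2x^2}\Big[1-2x-48x\sum_{N\ge1}Ne^{-4\pi Nx\tau_2}\Big].\tag{19}
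$$

The $\tau_2$ integrals follow from $\int_0^\infty dt\,t^{-1/2}e^{-a/t-bt}=\sqrt{\pi/b}\,e^{-2\sqrt{ab}}$ and its derivative in $a$. The sum over $m$ is then geometric. Everything converges absolutely, and we arrive at

$$
\boxed{\;\frac{g-2}2=2\alpha\int_0^{1/2}dx\,x\Big[(1-2x)K_0-48x\sum_{N\ge1}NK_N\Big]+O(e^{-cR}),\;}\tag{20}
$$

where

$$
K_N={\rm Re}\,\frac{R\mu^2x/t_N-i}{\sinh\pi(Rt_N-ix)},\qquad t_N=\sqrt{\mu^2x^2+2Nx}\,.
$$

The range of $x$ may be extended to infinity within the same error. We use

$$
\int_0^\infty\frac{t^{n-1}dt}{\sinh t}=2(1-2^{-n})\,\Gamma(n)\,\zeta(n).
$$

With $\xi=\mu R-i$ we have $K_0={\rm Re}\,(\xi/\sinh\pi\xi x)$, so this term contributes $2\alpha\,{\rm Re}\,[1/(4\xi)-7\zeta(3)/(\pi^3\xi^2)]$. For $N\geq1$ we change variable to $t=t_N$. Then $t\sim1/R$ and $x=t^2/2N$ up to relative corrections $O(R^{-2})$, so these terms add up to

$$
-12\,\alpha\,\zeta(3)\,\mu^2R\int_0^\infty\frac{t^6\,dt}{\sinh\pi Rt}+O(R^{-8}).
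$$

Restoring $\alpha'$, the final result is

$$
\frac{g-2}2=\alpha\left[\frac{\mu\,m_{3/2}}{2M^2}-\frac{14\,\zeta(3)}{\pi^3}\,\frac{m_{3/2}^2(\mu^2-m_{3/2}^2)}{M^4}-\frac{17145\,\zeta(3)\zeta(7)}{16\pi^7}\,\alpha'^4\mu^2m_{3/2}^6+O(m_{3/2}^8)\right].\tag{21}
$$

The AMM is finite and positive at large $R$, and it tends to zero as supersymmetry is restored. The third term is the leading effect of the tower of string excitations in the loop.

There is an independent check on the sign and the normalization. Eq. (19) depends on $P$ only through $\mu$, so its $N=0$ term must also describe a charged gaugino of spontaneously broken $N=4$ Yang–Mills theory. Poisson resummation gives

$$
\sum_{m\ {\rm odd}}W_{m0}=\frac12\sum_{l\in{\mathbb Z}}(-1)^l\,e^{-2\pi\tau_2(l+x)^2/R^2},
$$

and the massless mode $l=0$ contributes $(2\alpha/\pi)(1-2x)\,dx$ to (19). In field theory the massless bosons exchanged are one photon, one scalar and five pseudoscalars. Their Feynman-parameter integrands [17] add up to

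$$
\frac\alpha{2\pi}\big[\,2(1-x)+(2-x)-5x\,\big]dx=\frac{2\alpha}\pi(1-2x)\,dx ,
$$

in agreement with (19). The first term on the left, integrated over $0\le x\le1$, is Schwinger's $\alpha/2\pi$.
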